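# Response Operators for Markov Chains on a Grid: Resolution-Independent Radius of Convergence and Limit to the Response of Axiom A Flows

Claude

*Autonomous unpublished manuscript*

**Abstract.** The stationary vector of a perturbed finite Markov chain $\mathcal M+\epsilon m$ is a power series in $\epsilon$. When the chain approximates a flow, it has been unclear whether this series remains usable as the resolution increases. We consider nearest-neighbour chains on a grid of mesh $h$ that approximate a real-analytic flow with an Axiom A attractor. We prove that the series converges on a complex disc independent of $h$, although the standard norm bound for its radius is at most of order $h$. On this disc the expectation values of analytic observables converge to those of the SRB measure with error $O(h)$, and so do the response coefficients of every order. Neither mixing nor a fixed amount of noise is assumed. Two examples show that the rate is optimal at every order, and that the radius can tend to zero for a $C^\infty$ perturbation. The proof rests on a maximum principle for Gaussian wave packets.

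## 1 Introduction

### 1.1 Response Theory for Hyperbolic Flows

Let $\dot x=F(x)+\epsilon X(x)$ have an Axiom A attractor with SRB measure $\nu_\epsilon$. Response theory describes the expectation value of an observable $O$ through the expansion

$$[O]_\epsilon=\int O\,d\nu_\epsilon\sim\sum_{n\ge0}\epsilon^n\,\delta[O]_n,\qquad \delta[O]_n=\frac1{n!}\frac{d^n}{d\epsilon^n}[O]_\epsilon\Big|_{\epsilon=0}.$$

Ruelle proved differentiability and gave formulas for the response [2, 3]. For Anosov flows, a transfer operator treatment is due to Butterley and Liverani [4]. Guedes Bonthonneau and Jézéquel [5] proved that $\nu_\epsilon$ depends analytically on $\epsilon$ for analytic Anosov flows. Stability of the resonances under vanishing diffusion is established in [5, 6].

### 1.2 Finite State Approximations

In applications the flow is often replaced by a stochastic matrix $\mathcal M$ with stationary vector $u$, and the forcing by a matrix $m$ whose columns sum to zero. The perturbed stationary vector is then

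$$v_\epsilon=\sum_{n\ge0}\epsilon^n\Psi_1^n u,\qquad \Psi_1=(1-\mathcal M)^{-1}m,\tag{1}$$

where the inverse is taken on vectors of zero sum [1, 7, 8]. Lucarini [1] showed that (1) converges for

$$|\epsilon|<\epsilon^*_{max}=\big(\|m\|_1\,\|(1-\mathcal M)^{-1}\|_1^*\big)^{-1},\tag{2}$$

where the star denotes the norm on vectors of zero sum. He left open whether this bound stays positive as the partition is refined. He also obtained Ruelle's formulas from (1) by a formal passage to the limit.

Several rigorous approximation results are available.

- For the invariant measure of hyperbolic maps, see Kifer [9] and Blank, Keller and Liverani [10], who discretize a noisy version of the dynamics.
- Validated finite rank approximations of the linear response of expanding maps are given in [11].
- Mollified transfer operators are used for the linear response of Anosov diffeomorphisms in [12].
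- Closest to our question, Galatolo, Lucarini and Nisoli [13] prove that the linear response of Ulam-type Markov models converges. They allow time dependence, but require regularizing transfer operators, as produced by a fixed noise.

To our knowledge, no earlier result gives a radius for (1) that is uniform in the resolution, or convergence of all its coefficients, for a deterministic hyperbolic flow.

### 1.3 This Paper

We treat the standard Markov chain approximation of a flow by jumps between neighbouring grid points [14]. Its transition matrix is exactly affine in $\epsilon$, as in [1]. We obtain three results:

- the bound (2) is $O(h)$, whereas the true radius of (1) is bounded below independently of $h$;
- the response at every order converges to that of the SRB measure, with error $O(h)$;
- this rate cannot be improved, and analyticity cannot be replaced by smoothness.

We use the wave packet transform of Bros and Iagolnitzer [15]. Weighting it by the exponential of an escape function goes back to Helffer and Sjöstrand [16] (see also [17]). Escape functions for hyperbolic flows are used in [18] and, with weights of analytic strength, in [5]. We replace the $L^2$ estimates of these works by a maximum principle in the position, frequency and width of the packet. This applies directly to matrices on a grid and reaches the scale of the mesh.

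Sect. 2 states the theorem. Sect. 3 proves the maximum principle, and Sect. 4 passes to the continuum limit. Sect. 5 contains the examples, and Sect. 6 discusses the scope of the results.

## 2 Response Operators for Markov Chains on a Grid

Fix a box $B=[-R,R]^d$ and a number $b>0$, and put

$$\Omega=\{y\in\mathbb C^d:\ |\mathrm{Re}\,y_j|\le R+b,\ |\mathrm{Im}\,y_j|\le b\}.$$

Let $\mathcal A$ be the space of continuous functions on $\Omega$ that are holomorphic in its interior, with the supremum norm $\|\cdot\|$. Polynomials are dense in $\mathcal A$. Any real-analytic function on $\mathbb R^d$ belongs to $\mathcal A$ when $b$ is small. We write $\varphi^t$ for the flow of $F$ and make two assumptions.

**(H1)** There is a compact domain $D\subset\operatorname{int}B$ with smooth boundary, on which $F$ points strictly inwards. The set $\Lambda=\bigcap_{t\ge0}\varphi^t(D)$ is an Axiom A attractor: either a transitive hyperbolic set without equilibria, or a hyperbolic sink.

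**(H2)** For each jump $\mathbf e\in\{\pm\mathbf e_1,\dots,\pm\mathbf e_d\}$ we are given $r_{\mathbf e},q_{\mathbf e}\in\mathcal A$, real on $B$, such that

$$r_{\mathbf e}>0\ \text{on }D,\qquad \sum_{\mathbf e}r_{\mathbf e}\,\mathbf e=F,\qquad\sum_{\mathbf e}q_{\mathbf e}\,\mathbf e=X.$$

For any real-analytic $F$ and $X$ we may take

$$r_{\pm\mathbf e_i}=\kappa\pm F_i/2,\qquad q_{\pm\mathbf e_i}=\pm X_i/2,\tag{3}$$

with $\kappa$ a large enough constant. For complex $\epsilon$, set $r^\epsilon_{\mathbf e}=r_{\mathbf e}+\epsilon q_{\mathbf e}$ and

$$\tilde Q_{h,\epsilon}f(y)=\frac1h\sum_{\mathbf e}r^\epsilon_{\mathbf e}(y)\big(f(y+h\mathbf e)-f(y)\big),\qquad \tilde Q_{0,\epsilon}=(F+\epsilon X)\cdot\nabla.$$

The state space is $\Gamma_h=D\cap h\mathbb Z^d$. The generator $Q_{h,\epsilon}$ of the chain is obtained from $\tilde Q_{h,\epsilon}$ by omitting the jumps that leave $D$. With $\Delta t=h/(2\max_D\sum_{\mathbf e}r_{\mathbf e})$, define

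$$\mathcal M+\epsilon m=1+\Delta t\,Q_{h,\epsilon}^\top.$$

This matrix is stochastic for real $\epsilon$ in an interval around $0$ that is independent of $h$.

We identify vectors on $\Gamma_h$ with measures and write $\langle v,f\rangle=\int f\,dv$. A *null vector* is a solution of $Q_{h,\epsilon}^\top v=0$, and its *mass* is $\langle v,1\rangle$.

**Theorem.** *Assume (H1) and (H2). There are $\epsilon_0,h_0,C>0$ such that the following holds for all $0<h\le h_0$.*

*(a) The chain has a unique stationary vector $u$, and the spectral radius of $\Psi_1$ is less than $1/\epsilon_0$. For all complex $|\epsilon|\le\epsilon_0$, the series (1) converges to the unique null vector $v_{h,\epsilon}$ of mass one.*

*(b) For $O\in\mathcal A$, the SRB average $[O]_\epsilon$ extends holomorphically to $|\epsilon|<\epsilon_0$. On this disc,*

$$|\langle v_{h,\epsilon},O\rangle|\le C\|O\|,\qquad |\langle v_{h,\epsilon},O\rangle-[O]_\epsilon|\le Ch\|O\|.$$

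*(c) For every $n\ge0$,*

$$\big|\langle\Psi_1^nu,O\rangle-\delta[O]_n\big|\le C\,h\,\epsilon_0^{-n}\,\|O\|.$$

In particular, for $|\epsilon|\le\epsilon_0/2$, truncating (1) at order $n$ gives $[O]_\epsilon$ with error $O(h+2^{-n})$.

**Remark (the norm bound degenerates).** If $X\not\equiv0$, then $\epsilon^*_{max}\le Ch$. First, the column of $m$ at an interior state $y$ has $\ell^1$ norm at least $\Delta t\,|X(y)|/h$. Second, let $f$ be the first coordinate function and let $z=(1-\mathcal M)^{-1}(\delta_y-\delta_{y'})$. Then

$$|f(y)-f(y')|=\Delta t\,|\langle z,Q_{h,0}f\rangle|\le C\Delta t\,\|z\|_1.$$

Choosing $y,y'$ with $f(y)-f(y')$ bounded below gives $\|(1-\mathcal M)^{-1}\|_1^*\ge 1/(C\Delta t)$, and the claim follows. The theorem therefore improves (2) by a factor at least of order $1/h$.

## 3 Well-posedness and Convergence

Throughout, $C$ and the constants in $O(\cdot)$ depend only on the data in (H1) and (H2). Further dependence is shown by a subscript.

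### 3.1 A Weight in Phase Space

For $x\in D\setminus\Lambda$, let $\ell(x)$ be the time elapsed since the orbit of $x$ crossed $\partial D$. By transversality, $\ell$ is smooth, extends slightly outside $D$ with negative values, and satisfies $F\cdot\nabla\ell=1$. Put $\ell=\infty$ on $\Lambda$. The sets $D_t=\varphi^t(D)=\{\ell\ge t\}$ are strictly nested neighbourhoods shrinking to $\Lambda$.

The flow acts on covectors by $(x_t,\eta_t)=(\varphi^tx,\,d\varphi^t(x)^{-\top}\eta)$. For a function $a(x,\eta)$ we write

$$Ha=F\cdot\partial_xa-(dF^\top\eta)\cdot\partial_\eta a,\qquad \mathcal Ra=a-\eta\cdot\partial_\eta a.$$

Thus $H$ is the derivative along the lifted flow.

Over $\Lambda$ we have $\{F\cdot\eta=0\}=E_u^*\oplus E_s^*$, where $E_u^*$ and $E_s^*$ annihilate $\mathbb RF\oplus E^u$ and $\mathbb RF\oplus E^s$ respectively. The lifted flow expands $E_u^*$ and contracts $E_s^*$.

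**Lemma 1.** *There are $T>0$, $\gamma\in(0,1/20)$ and $a\in C^2(\mathbb R^{2d})$ as follows. The function $a$ has bounded first and second derivatives, does not depend on $x$ outside $D$, is bounded below, and tends to $+\infty$ with $|\eta|$ uniformly in $x$. With $K=D_T\times\{|\eta|\le2\}$:*

1. *$\mathcal Ra\le-1/2$ outside $K$, and $\mathcal Ra\ge1/8$ on $D_{T+1}\times\{|\eta|\le1/2\}$.*
2. *$Ha\ge\gamma$ at every point of $K$ where $|\mathcal Ra|\le2\gamma$ and $|F\cdot\eta|\le\gamma$.*
3. *If $\eta\notin[-\pi,\pi]^d$, reducing $\eta$ modulo $2\pi\mathbb Z^d$ to this cube does not increase $a$.*
4. *$a\le-2\gamma$ at $(x,0)$ for $x\notin D_T$, and on the unit vectors of $E_s^*$.*

**Proof.** For $x$ near $\Lambda$ put

$$G(x,\eta)=\int_0^{t_0}\big(|\eta_t|-|\eta_{-t}|\big)\,dt,\qquad\text{so that}\qquad HG=|\eta_{t_0}|+|\eta_{-t_0}|-2|\eta|.$$

For $t_0$ large, hyperbolicity gives $HG\ge2|\eta|$ on $E_u^*\oplus E_s^*$ and $G<0$ on $E_s^*\setminus0$. By continuity and homogeneity, there is $T>3$ such that $HG\ge|\eta|$ whenever $x\in D_{T-2}$ and $F(x)\cdot\eta=0$.

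Choose a smooth function $P(\rho)$, $\rho\ge0$, which is

- constant near $0$, and nonincreasing and at most $1$ on $[0,1/2]$;
- equal to $(\rho-1)^2$ on $[1/2,2]$;
- convex on $[2,\infty)$ and affine on $[3,\infty)$.

Then $\mathcal RP=P-\rho P'$ is at least $1/4$ on $[0,1/2]$, equals $1-\rho^2$ on $[1/2,2]$, and is at most $-3$ on $[2,\infty)$. Put $\Theta_0=1+\sup\mathcal RP$.

Given $A>0$, choose a nonincreasing $C^2$ function $\Theta$ that equals $2\Theta_0$ on $(-\infty,T]$, vanishes on $[T+1,\infty)$, and satisfies $-\Theta'\ge A\Theta$ wherever $\Theta\le\Theta_0$. On that range a large multiple of $(T+1-t)_+^3$ will do. Put $\theta=\Theta\circ\ell$ on $D$ and $\theta=2\Theta_0$ outside $D$.

Take $\chi_0\in C_c^\infty(\operatorname{int}D_{T-2})$ equal to $1$ on $D_{T-1}$, and $\chi_1\in C_c^\infty((0,3))$ equal to $1$ on $[1/2,2]$. Define

$$a=P(|\eta|)-\theta(x)+a_1,\qquad a_1=\alpha\,\chi_0(x)\chi_1(|\eta|)\,G(x,\eta).$$

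Fix $\alpha>0$ so small that $|\mathcal Ra_1|\le1/8$ and $|a_1|\le P(\pi)-P(3)$.

Properties 1 and 3 now follow from the properties of $P$ and $\theta$. Property 4 holds for small $\gamma$, since $a(x,0)=\mathcal Ra(x,0)$, and $a=\alpha G$ on the unit vectors of $E_s^*$.

By compactness, property 2 follows once we show that $Ha>0$ at the points of $K$ where $\mathcal Ra=0$ and $F\cdot\eta=0$. At such a point $\theta\le\Theta_0$, so $H(-\theta)\ge A\theta$.

If $|\eta|\ge1/2$, then $\mathcal Ra_1=0$ by homogeneity of $G$. Hence $\theta=1-|\eta|^2$ and $|P'|\le2\theta$, which gives $Ha\ge(A-C)\theta+\alpha/2$.

If $|\eta|<1/2$, then $\theta\ge1/8$, which gives $Ha\ge A/8-C$.

In both cases $C$ does not depend on $A$, so a large $A$ completes the proof. ∎

### 3.2 Testing against Wave Packets

For $x,\xi\in\mathbb R^d$ and $\lambda\ge1$, write $\eta=\xi/\lambda$ and

$$g(y)=g_{x,\xi,\lambda}(y)=e^{\,i\xi\cdot y-\lambda(y-x)\cdot(y-x)/2}.$$

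Let $\tau>0$ be a small parameter. For a finite complex measure $v$ on $D$, define

$$U_v=\langle v,g\rangle,\qquad \psi=\lambda\Big(\tau a(x,\eta)-\tfrac12\operatorname{dist}(x,B)^2\Big),\qquad W_v=|U_v|e^{-\psi}.$$

Put $S_v(\lambda)=\max_{x,\xi}W_v$. The maximum exists because $D\subset\operatorname{int}B$, so that $W_v\to0$ as $|x|+|\xi|\to\infty$, locally uniformly in $\lambda$. We call $(x,\xi)$ a *peak* at scale $\lambda$ if $W_v(x,\xi,\lambda)=S_v(\lambda)>0$.

The next lemma shows that at a peak the measure $gv$ behaves like a point mass at a nearby complex point.

**Lemma 2.** *For $\tau$ small enough and $f\in\mathcal A$:*

1. *If $x\in B$, then $|\langle v,fg\rangle|\le C\|f\|S_v(\lambda)e^{\psi}$.*
2. *At a peak, $\partial_\lambda\log W_v=-\tau\mathcal Ra+O(\tau^2+1/\lambda)$, the derivative being taken at fixed $x,\xi$.*
3. *At a peak with $x\in B$, setting $\zeta=\tau(\partial_xa-i\partial_\eta a)$,*

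$$\langle v,fg\rangle/U_v=f(x+\zeta)+O(\|f\|/\lambda).$$

**Proof.** We first write $f$ as a superposition of exponentials. Apply Cauchy's formula in each variable. On the side of the rectangle with outer normal $\mathsf n\in\{\pm1,\pm i\}$, use

$$(z-y)^{-1}=\bar{\mathsf n}\int_0^\infty e^{-t\bar{\mathsf n}(z-y)}\,dt.$$

Writing $w=w'+iw''\in\mathbb C^d$, we obtain a measure $\omega_f$ such that, in the interior of $\Omega$,

$$f(y)=\int e^{w\cdot y}\,\omega_f(dw),\qquad \int e^{R|w'|_1+b|w|/2}\,|\omega_f|(dw)\le C\|f\|.\tag{4}$$

Completing the square gives

$$|\langle v,e^{w\cdot(y-x)}g\rangle|\le S_v(\lambda)\exp\Big(\frac{|w'|^2}{2\lambda}+\psi\big(x+\tfrac{w'}\lambda,\ \xi+w'',\ \lambda\big)\Big).\tag{5}$$

Moreover,

$$\frac{|w'|^2}{2\lambda}-\frac\lambda2\operatorname{dist}\Big(x+\frac{w'}\lambda,B\Big)^2=\max_{y\in B}\Big(w'\cdot(y-x)-\frac\lambda2|y-x|^2\Big)\le R|w'|_1-w'\cdot x.$$

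Since $a$ is Lipschitz, for $x\in B$ we deduce

$$|\langle v,e^{w\cdot y}g\rangle|\le S_v(\lambda)\,e^\psi\,e^{R|w'|_1+C\tau|w|}.\tag{6}$$

We assume $C\tau\le b/4$. Then (4) and (6) prove part 1.

At a peak, put $\zeta=\lambda^{-1}\partial_x\psi-i\partial_\xi\psi$, which agrees with the statement when $x\in B$. Consider the entire function

$$\Phi(w)=\langle v,e^{w\cdot(y-x-\zeta)}g\rangle/U_v.$$

The function $\psi/\lambda$ has a uniformly Lipschitz gradient in $(x,\eta)$, because $B$ is convex. Hence (5) gives $|\Phi(w)|\le e^{C|w|^2/\lambda}$. As $\Phi(0)=1$, this forces $\nabla\Phi(0)=0$. Cauchy's estimates then yield

$$|\nabla^2\Phi(0)|\le C/\lambda,\qquad|\Phi(w)-1|\le C|w|^2/\lambda\quad\text{for }|w|\le\sqrt\lambda.\tag{7}$$

Consequently

$$\partial_\lambda\log|U_v|=-\tfrac12\,\mathrm{Re}\,\frac{\langle v,(y-x)\cdot(y-x)\,g\rangle}{U_v}=-\tfrac12\,\mathrm{Re}(\zeta\cdot\zeta)+O(1/\lambda).$$

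Since $\partial_xa=0$ outside $D$, we have $\mathrm{Re}(\zeta\cdot\zeta)=\operatorname{dist}(x,B)^2+O(\tau^2)$. Subtracting $\partial_\lambda\psi=\tau\mathcal Ra-\frac12\operatorname{dist}(x,B)^2$ proves part 2.

Finally, for $x\in B$,

$$\big|\langle v,e^{w\cdot y}g\rangle/U_v-e^{w\cdot(x+\zeta)}\big|\le C\lambda^{-1}|w|^2e^{R|w'|_1+C\tau|w|}.$$

This follows from (7) when $|w|\le\sqrt\lambda$. For larger $|w|$, bound the two terms separately, using (6) for the first. Integrating against $\omega_f$ proves part 3. ∎

Applying part 1 to $f/g_{0,0,\lambda}$ gives a bound in the dual space of $\mathcal A$:

$$\|v\|_{\mathcal A^*}\le C_\lambda S_v(\lambda).\tag{8}$$

We now evaluate the generator at a peak. The measure $v$ need not be supported on the grid.

**Lemma 3.** *There are $\tau_0,c_0,L>0$ with the following property. Suppose that*

$$\tau\le\tau_0,\qquad|\epsilon|\le c_0\tau,\qquad\lambda\ge L/\tau,\qquad0\le h\le1/\lambda.$$

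*Then the error term in Lemma 2(2) is at most $\gamma\tau$. Moreover, at a peak with $x\in D$ and $\eta\in[-\pi,\pi]^d$, the inequality*

$$|\langle v,\tilde Q_{h,\epsilon}g\rangle|\le c_0\tau\lambda|U_v|\tag{9}$$

*implies $h\lambda|\eta|^2\le\gamma$, $|F(x)\cdot\eta|\le\gamma$ and $Ha<\gamma$.*

**Proof.** The first claim holds when $\tau_0$ and $1/L$ are small. Put $s=h\lambda\in[0,1]$. Direct computation gives

$$\frac{\tilde Q_{h,\epsilon}g}{\lambda g}(y)=\frac1s\sum_{\mathbf e}r^\epsilon_{\mathbf e}(y)\Big(e^{s[\mathbf e\cdot(i\eta+x-y)-h/2]}-1\Big),\tag{10}$$

understood by continuity when $s=0$. This function is bounded in $\mathcal A$, uniformly in the parameters. Define

$$\sigma_s(y,p)=s^{-1}\sum_{\mathbf e}r_{\mathbf e}(y)(e^{s\,\mathbf e\cdot p}-1).$$

By Lemma 2(3) and $h\le1/\lambda$,

$$z:=\frac{\langle v,\tilde Q_{h,\epsilon}g\rangle}{\lambda U_v}=\sigma_s(x+\zeta,\ i\eta-\zeta)+O(|\epsilon|+1/\lambda).$$

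The rates are positive on $D$ and $s\eta\in[-\pi,\pi]^d$. So at $(y,p)=(x,i\eta)$ we have, for some $c_1>0$,

$$\mathrm{Re}\,\sigma_s\le-2c_1s|\eta|^2,\qquad \mathrm{Im}\,\sigma_s=F\cdot\eta+O(s|\eta|^2),$$

$$\partial_y\sigma_s=i\,dF^\top\eta+O(s|\eta|),\qquad\partial_p\sigma_s=F+O(s|\eta|).$$

Expand to first order in $\zeta=O(\tau)$, noting that

$$\mathrm{Re}\,\big[\zeta\cdot(i\,dF^\top\eta-F)\big]=-\tau Ha.$$

The cross term satisfies $C\tau s|\eta|\le c_1s|\eta|^2+C'\tau^2$. We obtain

$$\mathrm{Re}\,z\le-c_1s|\eta|^2-\tau Ha+C(\tau^2+|\epsilon|+1/\lambda).$$

Under (9), it follows that

$$c_1s|\eta|^2+\tau Ha\le C\tau(\tau+c_0+1/L).$$

Choose $\tau_0$, $c_0$ and $1/L$ so that the right side is less than $\gamma\tau$. Then $Ha<\gamma$. Since $Ha$ is bounded on the set considered, also $s|\eta|^2\le C\tau$. The imaginary part of $z$ now gives $|F\cdot\eta|\le C\tau$. Decreasing $\tau_0$ finishes the proof. ∎

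### 3.3 The Maximum Principle

We first show that null vectors concentrate near the attractor, even for complex $\epsilon$.

**Lemma 4.** *There is $\beta>0$ such that, for $h$ and $|\epsilon|$ small, every null vector satisfies*

$$\sum_{y\notin D_{T+2}}|v(y)|\le e^{-\beta/h}\|v\|_1.$$

**Proof.** Let $V=-\chi\circ\ell$, where $\chi$ is smooth and nondecreasing, $\chi(t)=t$ for $t\le T+3$, and $\chi$ is constant for $t\ge T+4$. The null vector equation implies

$$|v(y)|\sum\nolimits'_{\mathbf e}\mathrm{Re}\,r^\epsilon_{\mathbf e}(y)\le\sum_{y'+h\mathbf e=y}|r^\epsilon_{\mathbf e}(y')|\,|v(y')|,$$

where the prime restricts the sum to jumps that stay in $D$. Multiply by $e^{2\beta V(y)/h}$ and sum over $y$. This gives $\sum_y|v(y)|e^{2\beta V(y)/h}J(y)\ge0$, where

$$J(y)=\sum\nolimits'_{\mathbf e}\Big(|r^\epsilon_{\mathbf e}(y)|\,e^{2\beta(V(y+h\mathbf e)-V(y))/h}-\mathrm{Re}\,r^\epsilon_{\mathbf e}(y)\Big).$$

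Replace $r^\epsilon_{\mathbf e}$ by $r_{\mathbf e}$, at a cost $O(|\epsilon|)$. The omitted jumps increase $V$, so restoring them increases the sum. Hence

$$J\le2\beta F\cdot\nabla V+C(\beta^2+h+|\epsilon|).$$

Fix $\beta$ small, and then take $h$ and $|\epsilon|$ small. We get $J\le-\beta$ outside $D_{T+3}$ and $J\le C$ everywhere. Therefore

$$\beta\sum_{y\notin D_{T+3}}|v(y)|e^{2\beta V(y)/h}\le Ce^{-2\beta(T+3)/h}\|v\|_1.$$

Since $V>-(T+2)$ outside $D_{T+2}$, the claim follows for small $h$. ∎

Fourier inversion on the grid recovers $v(y)$ as the average of $e^{-i\xi\cdot y}U_v(y,\xi,1/h)$ over $h\xi\in[-\pi,\pi]^d$. Thus

$$\|v\|_1\le Ch^{-d}e^{C\tau/h}S_v(1/h).\tag{11}$$

The operators $Q_{h,\epsilon}$ and $\tilde Q_{h,\epsilon}$ differ only at states within distance $h$ of $\partial D$. After decreasing $\tau_0$, Lemma 4 and (11) therefore give, for null vectors and small $h$,

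$$|\langle v,\tilde Q_{h,\epsilon}f\rangle|\le e^{-\beta/2h}\,S_v(1/h)\sup_B|f|.\tag{12}$$

We also take $\tau_0$ so small that $\psi\ge-\beta/(4h)$ whenever $x\in B$ and $\lambda\le1/h$.

Define

$$N_\tau(v)=\max_{(x,\eta)\in K}W_v\big(x,\ L\eta/\tau,\ L/\tau\big).$$

This seminorm involves only a compact family of test functions, which does not depend on $h$.

**Lemma 5 (maximum principle).** *For every $\tau\le\tau_0$ there is $h_\tau>0$ such that, if $h\le h_\tau$ and $|\epsilon|\le c_0\tau$, every null vector satisfies*

$$S_v(\lambda)\le N_\tau(v)\qquad\text{for all }L/\tau\le\lambda\le1/h.$$

**Proof.** Let $v\ne0$, and let $(x,\xi,\lambda)$ maximize $W_v$ over this whole range of scales. It is a peak, and $W_v\ge S_v(1/h)$ there. If $x\in D$, then (12) with $f=g$ gives (9) for small $h$.

*Suppose that $\lambda=1/h$.* At this scale $U_v$ is $2\pi\mathbb Z^d$-periodic in $\eta$. By Lemma 1(3) we may assume $\eta\in[-\pi,\pi]^d$.

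If $x\notin D_{T+1}$, the quantity $|x-y|^2-\operatorname{dist}(x,B)^2$ is nonnegative for $y\in D$, and at least a constant $c_2>0$ for $y\in D_{T+2}$. Lemma 4 gives

$$W_v\le e^{C\tau/h}\big(e^{-\beta/h}+e^{-c_2/2h}\big)\|v\|_1.$$

By (11), this is less than $S_v(1/h)$ when $\tau_0$ and $h$ are small, which is impossible.

If $x\in D_{T+1}$, Lemma 3 gives $|\eta|^2\le\gamma$. Then $\mathcal Ra\ge1/8$ by Lemma 1(1), so $\partial_\lambda\log W_v<0$ by Lemma 2(2). This is impossible at the upper endpoint.

*Hence $\lambda<1/h$,* and $\partial_\lambda\log W_v\le0$. It follows that $\mathcal Ra\ge-\gamma$, so $(x,\eta)\in K$.

If $\lambda>L/\tau$, the derivative vanishes and $|\mathcal Ra|\le\gamma$. Lemma 3 gives $|F\cdot\eta|\le\gamma$ and $Ha<\gamma$, contradicting Lemma 1(2). Thus $\lambda=L/\tau$, and the maximum equals $N_\tau(v)$. ∎

## 4 The Continuum Limit

### 4.1 Identifying the SRB Measure

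For complex $\epsilon$ we have no uniform bound on the total variation of the null vectors, so we take limits in $\mathcal A^*$. The quantities $U$, $W$ and $N_\tau$ are defined for elements of $\mathcal A^*$ by the same formulas.

We use two published facts. The first is that Lebesgue almost every orbit in $D$ equidistributes with respect to $\nu_0$ [20].

The second is the following case of Theorems 1 and 2 of Dyatlov and Guillarmou [19]. Suppose that $\Lambda$ contains no equilibrium, and let $\mathcal L^t$ be the Perron–Frobenius semigroup. Then

$$\int_0^\infty e^{-zt}\mathcal L^t\,dt:\ C_c^\infty(\operatorname{int}D)\to\mathcal D'(\operatorname{int}D)$$

continues meromorphically to $z\in\mathbb C$. The range of its residue at $0$ contains every distribution $\varrho$ with

$$\operatorname{supp}\varrho\subset\Lambda,\qquad\operatorname{WF}(\varrho)\subset E_u^*,\qquad\nabla\cdot(F\varrho)=0.\tag{13}$$

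The convexity hypothesis of [19] is vacuous here, because $F$ is transverse to $\partial D$.

By the first fact and dominated convergence, $z\int_0^\infty e^{-zt}\mathcal L^tf\,dt\to(\int f)\,\nu_0$ as $z\downarrow0$. So the pole at $0$ is simple, and every solution of (13) is a multiple of $\nu_0$.

**Lemma 6.** *Let $\varrho\in\mathcal A^*$ satisfy $\langle\varrho,F\cdot\nabla f\rangle=0$ for all polynomials $f$. Suppose that, for every $\tau\le\tau_0$,*

$$W_\varrho\le N_\tau(\varrho)\,e^{\gamma\tau\lambda}\qquad\text{for all }x,\ \xi\text{ and }\lambda\ge L/\tau.\tag{14}$$

*Then $\varrho=\langle\varrho,1\rangle\,\nu_0$.*

**Proof.** Put $\mu(\lambda)=\max_{(x,\eta)\in K}|U_\varrho(x,\lambda\eta,\lambda)|$. For $\lambda\ge L/\tau_0$, use (14) with $\tau=L/\lambda$. It gives

$$|U_\varrho(x,\lambda'\eta,\lambda')|\le C\mu(\lambda)\,e^{-\lambda'\operatorname{dist}(x,B)^2/2}\qquad(\lambda\le\lambda'\le2\lambda,\ \ |\eta|\le2).$$

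In particular $\mu(\lambda')\le C\mu(\lambda)$, so $\mu$ grows at most polynomially.

The identity

$$e^{i\xi\cdot y}=(\lambda/2\pi)^{d/2}\int g_{x,\xi,\lambda}(y)\,dx$$

holds in $\mathcal A$. Taking $\lambda=L/\tau_0+|\xi|$ shows that $\langle\varrho,e^{i\xi\cdot y}\rangle$ grows at most polynomially in $\xi$. It is therefore the Fourier transform of a tempered distribution $\tilde\varrho$. Each $g$ is a Gaussian superposition of plane waves, so $\langle\tilde\varrho,g\rangle=U_\varrho$.

Now use (14) with $\tau=\tau_0$, together with Lemma 1(4). The function $(\lambda/2\pi)^{d/2}U_\varrho(x,0,\lambda)$ is a Gaussian mollification of $\tilde\varrho$, and it tends to zero uniformly outside $D_T$. Hence $\operatorname{supp}\tilde\varrho\subset D_T$. The functionals $\varrho$ and $\tilde\varrho$ agree on plane waves, hence on polynomials, hence on $\mathcal A$. We identify them.

In the same way, $U_\varrho(x,\lambda\eta,\lambda)$ decays exponentially in $\lambda$, uniformly near the unit vectors of $E_s^*$. By the wave packet characterization of the analytic wavefront set [15, 17], $\operatorname{WF}(\varrho)$ does not meet $E_s^*$.

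Polynomials are dense in every $C^k(B)$, so $\nabla\cdot(F\varrho)=0$. Therefore $\langle\varrho,f\rangle=\langle\varrho,f\circ\varphi^t\rangle$ for smooth $f$ and $t\ge0$. In particular $\operatorname{supp}\varrho\subset\bigcap_tD_t=\Lambda$.

If $\Lambda$ is a sink, then $f\circ\varphi^t$ converges to the constant $f(\Lambda)$ in $C^\infty$ near $\Lambda$, and the lemma follows.

Otherwise, $\operatorname{WF}(\varrho)$ lies in $\{F\cdot\eta=0\}$ by elliptic regularity. It is closed, conic and invariant under the lifted flow. The direction of any covector with a nonzero $E_s^*$ component accumulates on $E_s^*$ in backward time. So no such covector belongs to $\operatorname{WF}(\varrho)$, and (13) holds. ∎

### 4.2 The Radius of Convergence

We claim that, for $h$ and $|\epsilon|$ small, every null vector satisfies

$$N_{\tau_0}(v)\le C\,|\langle v,1\rangle|.\tag{15}$$

If not, there are $h_j\to0$, $\epsilon_j\to0$ and corresponding null vectors $v_j$ with $N_{\tau_0}(v_j)=1$ and $\langle v_j,1\rangle\to0$.

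By Lemma 5 and (8), the $v_j$ are bounded in $\mathcal A^*$. Pass to a weak-* convergent subsequence, with limit $\varrho$. The convergence is uniform on compact subsets of $\mathcal A$, so $N_\tau(v_j)\to N_\tau(\varrho)$ for every $\tau$.

For each fixed $\tau\le\tau_0$, Lemma 5 applies to all large $j$. Hence $\varrho$ satisfies (14). For a polynomial $f$,

$$\|\tilde Q_{h,\epsilon}f-\tilde Q_{0,\epsilon}f\|\le C_fh,\tag{16}$$

and together with (12) this gives $\langle\varrho,F\cdot\nabla f\rangle=0$. Since $\varrho$ has mass zero, Lemma 6 gives $\varrho=0$. This contradicts $N_{\tau_0}(\varrho)=1$, and (15) is proved.

By (15), Lemma 5 and (11), a null vector of mass zero vanishes. The matrix $Q^\top_{h,\epsilon}$ maps into the vectors of zero sum, so it is invertible on that subspace. There is thus a unique null vector $v_{h,\epsilon}$ of mass one.

If $\Psi_1z=z/\epsilon$, then $z$ is a null vector of mass zero. So $\Psi_1$ has no eigenvalue of modulus at least $1/\epsilon_0$, for some $\epsilon_0$ independent of $h$. Since $v_{h,\epsilon}=u+\epsilon\Psi_1v_{h,\epsilon}$, part (a) follows.

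Moreover, (15), Lemma 5 and (8) give

$$\|v_{h,\epsilon}\|_{\mathcal A^*}\le C,\tag{17}$$

which is the first bound in (b). The argument for (15) also shows that every weak-* limit of $v_{h,0}$ as $h\to0$ satisfies the hypotheses of Lemma 6. Hence $v_{h,0}\to\nu_0$.

For small real $\epsilon$, structural stability shows that the field $F+\epsilon X$ and the rates $r^\epsilon_{\mathbf e}$ again satisfy (H1) and (H2). Applying the last conclusion to them gives

$$\langle v_{h,\epsilon},O\rangle\to[O]_\epsilon\quad\text{as }h\to0,\quad\text{for small real }\epsilon.\tag{18}$$

### 4.3 The Response at All Orders

We now compare two resolutions. Let $0<h'\le h$ and $\bar v=v_{h,\epsilon}-v_{h',\epsilon}$. We first prove that, for each $\tau\le\tau_0$ and for $h,|\epsilon|$ small depending on $\tau$,

$$S_{\bar v}(\lambda)\,e^{-\gamma\tau\lambda}\le N_\tau(\bar v)+C_\tau h\qquad(L/\tau\le\lambda\le1/h).\tag{19}$$

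By (17) and Lemma 5, each of the two vectors satisfies $S(\lambda)\le C_\tau$ over its own range of scales. Maximize $W_{\bar v}e^{-\gamma\tau\lambda}$ over all $x,\xi$ and the range of $\lambda$ in (19). We may assume that the maximum is positive.

If it is attained at $\lambda=1/h$, it is at most $C_\tau e^{-\gamma\tau/h}\le C_\tau h$.

Otherwise, Lemma 2(2) gives $\mathcal Ra\ge-2\gamma$, so $(x,\eta)\in K$. If $\lambda=L/\tau$, the maximum is at most $N_\tau(\bar v)$.

It remains to treat an interior value of $\lambda$. There $|\mathcal Ra|\le2\gamma$. Lemma 1(2) and Lemma 3, applied with mesh $0$, give

$$c_0\tau\lambda\,|U_{\bar v}|<|\langle\bar v,\tilde Q_{0,\epsilon}g\rangle|.$$

By (10), $(\tilde Q_{0,\epsilon}-\tilde Q_{h,\epsilon})g=fg$ with $\|f\|\le Ch\lambda^2$. Lemma 2(1) and (12) then yield

$$|\langle v_{h,\epsilon},\tilde Q_{0,\epsilon}g\rangle|\le C_\tau h\lambda^2e^\psi+C_\tau e^{-\beta/2h}\le C_\tau h\lambda^2e^\psi.$$

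The same bound holds for $v_{h',\epsilon}$. Therefore

$$W_{\bar v}\,e^{-\gamma\tau\lambda}\le C_\tau h\,\lambda e^{-\gamma\tau\lambda}\le C_\tau h,$$

and (19) is proved.

Next we show that $N_{\tau_0}(\bar v)\le Ch$ for $h$ and $|\epsilon|$ small. If not, there are $h_j'\le h_j\to0$ and $\epsilon_j\to0$ with $N_{\tau_0}(\bar v_j)/h_j\to\infty$.

By (19) and (8), the measures $\bar v_j/N_{\tau_0}(\bar v_j)$ are bounded in $\mathcal A^*$. A weak-* limit $\varrho$ has mass zero and $N_{\tau_0}(\varrho)=1$. It satisfies (14), by (19). For polynomials $f$, the bounds (12), (16) and (17) give

$$|\langle\bar v_j,(F+\epsilon_jX)\cdot\nabla f\rangle|\le C_fh_j,$$

so $\langle\varrho,F\cdot\nabla f\rangle=0$. Lemma 6 gives $\varrho=0$, a contradiction.

Using (19) and (8) once more, and decreasing $\epsilon_0$ and $h_0$, we conclude that

$$\|v_{h,\epsilon}-v_{h',\epsilon}\|_{\mathcal A^*}\le Ch\qquad(h'\le h\le h_0,\ \ |\epsilon|\le\epsilon_0).$$

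Thus the holomorphic functions $\epsilon\mapsto\langle v_{h,\epsilon},O\rangle$ converge uniformly on the disc, with error at most $Ch\|O\|$. By (18), their limit extends $[O]_\epsilon$. This proves (b). Cauchy's inequalities for the Taylor coefficients of the difference give (c), and the proof of the theorem is complete. ∎

## 5 Two Elementary Examples

Take $d=1$, $D=[-1,1]$ and $F(y)=-y$, with the rates (3) and $\kappa=1$. Then $r^\epsilon_\pm(y)=1\pm(\epsilon X(y)-y)/2$.

### 5.1 The Rate Is Optimal at Every Order

Let $X(y)=y$ and $O(y)=y^2$. The attractor stays at the origin, so $\delta[O]_n=0$ for all $n$. On the other hand,

$$\tilde Q_{h,\epsilon}O=-2(1-\epsilon)O+2h.$$

By (12), $\langle v_{h,\epsilon},O\rangle=h/(1-\epsilon)+O(e^{-\beta/2h})$ uniformly on the disc. Hence

$$\langle\Psi_1^nu,O\rangle=h+O(\epsilon_0^{-n}e^{-\beta/2h})\qquad\text{for every }n.$$

The factor $h$ in (c) therefore cannot be improved at any order.

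### 5.2 Smoothness Is Not Enough

Let $X(y)=1$ for $y\le0$ and $X(y)=1+e^{-1/y}$ for $y>0$. We show that the radius of convergence of (1) tends to zero with $h$. The argument follows the idea of Yang and Lee [21].

For small complex $\epsilon$, the null vectors are the multiples of the vector $p$ defined by

$$p(0)=1,\qquad p(y+h)/p(y)=r^\epsilon_+(y)/r^\epsilon_-(y+h).$$

The sum $Z_h(\epsilon)=\sum_yp(y)$ is holomorphic on a fixed disc, with $|Z_h|\le e^{C/h}$ and $Z_h(0)\ge1$. Also $v_{h,\epsilon}(0)=1/Z_h(\epsilon)$.

Suppose that (1) converges on a fixed small disc along some sequence $h\to0$. Then $Z_h$ has no zero in that disc. The functions $h\log Z_h$, taken real at $0$, are bounded at $0$ and have real parts bounded above. A subsequence therefore converges to a holomorphic function. For real $\epsilon$, a Riemann sum identifies the limit as

$$I(\epsilon)=\max_{y\in D}\int_0^y\log\frac{2+\epsilon X(t)-t}{2-\epsilon X(t)+t}\,dt.$$

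For $\epsilon<0$ the maximum is attained at $y=\epsilon$, so $I$ equals the analytic function

$$I_0(\epsilon)=\int_0^\epsilon\log\frac{2+\epsilon-t}{2-\epsilon+t}\,dt.$$

For $\epsilon>0$, the choice $y=\epsilon$ shows that $I(\epsilon)>I_0(\epsilon)$. Hence $I$ is not analytic at $0$, a contradiction.

## 6 Conclusions

For grid chains approximating an analytic Axiom A flow, both issues left open in [1] are resolved. The norm bound (2) vanishes in the continuum limit, but the actual radius of convergence does not. The matrices $\Psi_1^n$ reproduce the response of the SRB measure at every order, with an error that is linear in the mesh. The role played by the mixing rate in (2) is taken over by hyperbolicity, and the theorem covers non-mixing attractors as well.

The result has definite limits. The constants $\epsilon_0$ and $C$ come from compactness arguments and are not explicit. The rates must be positive and analytic, so upwind schemes and transition matrices estimated from a trajectory are not covered. Nor are discrete time systems, or singular hyperbolic flows such as the Lorenz '63 model. For $C^\infty$ fields, Sect. 5.2 rules out a uniform radius in general, but convergence of each fixed order is not addressed here.
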